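\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\E{{\cal E}}
\def\F{{\cal F}}
\def\R{{\mathbb R}}
\def\d{{\rm d}}

\title{An elementary proof of the compactness criteria for
non-local Dirichlet forms with unbounded coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(P_t)_{t\ge0}$ be the semigroup on $L^2(\R^d;\d x)$ of a stable-like
Dirichlet form whose jumps carry an unbounded weight. Shiozawa and Wang
showed that the threshold for compactness of $(P_t)_{t\ge0}$ is quadratic
growth of the weight on the small jumps. We give a short proof of their
theorem. It rests on the inequality
$$
|z|^2\int_{\R^d}f(x)^2\,\d x\le 4\int_{\R^d}|x|^2(f(x+z)-f(x))^2\,\d x,
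$$
which concerns a single jump $z$ and follows from a change of variables and
the Cauchy--Schwarz inequality. No Lyapunov function, heat kernel bound or
super Poincar\'e inequality is needed. The argument also gives their general
criteria for degenerate and singular jumping kernels, under a weaker
hypothesis on the kernel.
\end{abstract}

\section{Introduction}

A symmetric Markovian semigroup is compact exactly when its generator has no
essential spectrum. On $\R^d$ with the Lebesgue measure, this can be brought
about by coefficients which grow fast enough at infinity. For a divergence form
elliptic operator with smooth coefficients comparable to $(1+|x|)^p$, the
semigroup is compact precisely for $p>2$; see Davies \cite{D85} and the
discussion in \cite[Section 1]{SW}. Shiozawa and Wang \cite{SW} found the same
threshold for non-local operators. The aim of this note is to prove their
result by elementary means. We state it here for stable-like forms, and treat
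general jumping kernels in Theorems \ref{thm:noncpt} and \ref{thm:cpt}.

Let $d\ge1$ and $\alpha\in(0,2)$. Given a symmetric weight $W\ge0$, put
\begin{equation}\label{eq:stable}
\E(f,f)=\iint_{\R^d\times\R^d}(f(x)-f(y))^2\frac{W(x,y)}{|x-y|^{d+\alpha}}\,\d x\,\d y.
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\R^d;\d x)$, and $\F$ for the closure
of $C_c^\infty(\R^d)$ in the norm $(\E(f,f)+\|f\|^2)^{1/2}$. For the weights
below, $(\E,\F)$ is a regular Dirichlet form. Its semigroup $(P_t)_{t\ge0}$ is
called compact if $P_t$ is compact on $L^2(\R^d;\d x)$ for all $t>0$, or
equivalently for one $t>0$.

\begin{thm}[{\cite[Theorem 1.1]{SW}}]\label{thm:main}
Let $U_1,U_2\ge0$ be locally bounded Borel functions on $\R^d$, with
$U_2(x)\le c_1(1+|x|)^q$ for some $c_1>0$ and $q\in[0,\alpha)$. Set
\begin{equation}\label{eq:weight}
W(x,y)=(U_1(x)+U_1(y)){\bf 1}_{\{|x-y|<1\}}+(U_2(x)+U_2(y)){\bf 1}_{\{|x-y|\ge1\}}.
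\end{equation}
\begin{itemize}
\item[{\rm (i)}] If $\inf_{\R^d}U_1>0$ and $U_1(x)/|x|^2\to\infty$ as
$|x|\to\infty$, then $(P_t)_{t\ge0}$ is compact.
\item[{\rm (ii)}] If $\limsup_{|x|\to\infty}U_1(x)/|x|^2<\infty$, then
$(P_t)_{t\ge0}$ is not compact.
\end{itemize}
\end{thm}

Thus, for $U_1(x)=(1+|x|)^p$ with $p\ge0$, compactness is equivalent to $p>2$.
Three comments place our proof in relation to earlier work.

\begin{itemize}
\item[(i)]
The main difficulty is to show, in part (i), that functions of bounded energy
cannot carry their mass off to infinity. In \cite{SW} this is done with a family
of auxiliary forms. Their generators are identified and estimated on the Lyapunov
function $(1+|x|^2)^{-\delta/2}$, which leads to a Hardy-type inequality.
Together with a heat kernel bound and a Nash-type inequality, this gives an
essential super Poincar\'e inequality, and compactness then follows from the
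theory of F.-Y. Wang \cite{W02}. The later lower bounds for the essential
spectrum in \cite{S25} also use the Lyapunov method.

\item[(ii)]
We look at one jump at a time instead. A translation by $z$ moves the center of
mass of $f^2$ by the distance $|z|$, so $f$ and its translate cannot be close in
$L^2(\R^d;|x|^2\,\d x)$. This is Lemma \ref{lem:jump}. Averaging it over $z$
prevents the escape of mass, whatever the shape of the jumping kernel. Once the
form is defined, the only other tools are the spectral theorem, the Plancherel
theorem, dominated convergence and the Riemann--Lebesgue lemma. No result of
\cite{SW} is used.

\item[(iii)]
The ingredients have classical origins. The proof of Lemma \ref{lem:jump} is
Weyl's proof of the Heisenberg inequality (see \cite{FS97}) with a difference in
place of a derivative; uncertainty principles for difference operators appear,
for instance, in \cite{A13,FB14}. What we add is the observation that such an
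inequality can replace the Lyapunov argument. Lemma \ref{lem:seq} is standard;
compare \cite[Proposition 2.1]{HKW13}. Lemma \ref{lem:local} is the usual
Fourier proof of Rellich's theorem; see \cite{P85}, and \cite{JW20,AEJM} for
local compactness of non-local forms. For non-compactness we use dilated bump
functions, as is done in \cite{SW} following \cite{W19}, and only shorten the
way to the conclusion.
\end{itemize}

Section \ref{sec:general} proves the two general criteria. In Section
\ref{sec:proof} we deduce Theorem \ref{thm:main} and discuss degenerate and
singular kernels.

\section{General results}\label{sec:general}

We work in the setting of \cite[Section 2]{SW}. Thus $J(x,\d y)$ is a nonnegative
kernel on $\R^d$ for which the measure $J(x,\d y)\,\d x$ is symmetric, and $W\ge0$
is a symmetric, locally bounded Borel function on $\R^d\times\R^d$. They satisfy
\begin{gather}
\sup_{x\in\R^d}\int_{\R^d}(1\wedge|x-y|^2)\,J(x,\d y)<\infty,\label{eq:levy}\\
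x\mapsto\int_{\R^d}(1\wedge|x-y|^2)W(x,y)\,J(x,\d y)\in L^1_{\rm loc}(\R^d;\d x).
\label{eq:core}
\end{gather}
The form
$$
\E(f,f)=\iint_{\R^d\times\R^d}(f(x)-f(y))^2W(x,y)\,J(x,\d y)\,\d x
$$
is then finite on $C_c^\infty(\R^d)$, and its closure $(\E,\F)$ is a regular
Dirichlet form \cite[Example 1.2.4]{FOT11} with semigroup $(P_t)_{t\ge0}$. We put
$B_R=\{x\in\R^d:|x|<R\}$ and $D_zf(x)=f(x+z)-f(x)$.

Call $\{f_n\}\subset\F$ a \emph{test sequence} if $\sup_n\E(f_n,f_n)<\infty$ and
$f_n\to0$ weakly in $L^2(\R^d;\d x)$. Such a sequence is bounded in
$L^2(\R^d;\d x)$.

\begin{lem}\label{lem:seq}
$(P_t)_{t\ge0}$ is compact if and only if $\|f_n\|\to0$ for every test sequence.
\end{lem}

\begin{proof}
Since $(1-e^{-s})^2\le s$ and $se^{-2s}\le1$ for $s\ge0$, the spectral theorem
gives
$$
\|f-P_tf\|^2\le t\,\E(f,f),\qquad \E(P_tu,P_tu)\le t^{-1}\|u\|^2
$$
for $t>0$, $f\in\F$ and $u\in L^2(\R^d;\d x)$. If the semigroup is compact and
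$\{f_n\}$ is a test sequence, then $\|P_tf_n\|\to0$. Hence
$\limsup_n\|f_n\|^2\le t\sup_n\E(f_n,f_n)$, and we let $t\to0$. Conversely, if
$u_n\to0$ weakly, then $\{P_tu_n\}$ is a test sequence. So $\|P_tu_n\|\to0$, and
$P_t$ is compact.
\end{proof}

\subsection{Criterion for non-compactness}

For $l\ge1$, define
$$
\Phi(l)=l^{-d}\int_{\{|x|\le l\}}\int_{\R^d}
\left(1\wedge\frac{|x-y|^2}{l^2}\right)W(x,y)\,J(x,\d y)\,\d x.
$$

\begin{thm}[{\cite[Theorem 2.1]{SW}}]\label{thm:noncpt}
If $\liminf_{l\to\infty}\Phi(l)<\infty$, then $(P_t)_{t\ge0}$ is not compact.
\end{thm}

\begin{proof}
Fix $g\in C_c^\infty(B_1)$ with $\|g\|=1$, and $c>0$ with
$(g(x)-g(y))^2\le c(1\wedge|x-y|^2)$ for all $x,y$. The functions
$f_l(x)=l^{-d/2}g(x/l)$ have norm $1$. They tend to $0$ uniformly as
$l\to\infty$, and therefore weakly. As $f_l(x)-f_l(y)=0$ unless $x$ or $y$ lies
in $B_l$, symmetry gives $\E(f_l,f_l)\le2c\,\Phi(l)$. So $\{f_{l_n}\}$ is a test
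sequence for suitable $l_n\to\infty$, and Lemma \ref{lem:seq} applies.
\end{proof}

\subsection{Criterion for compactness}

\begin{assum}\label{assum}\rm
\begin{enumerate}
\item[(i)] The weight satisfies
$$
w:=\inf_{|x-y|<1}W(x,y)>0,\qquad
\lim_{|x|\to\infty}\ \inf_{|z|<1}\frac{W(x,x+z)}{|x|^2}=\infty.
$$
\item[(ii)] There is a Borel measure $\nu$ on $B_1\setminus\{0\}$ with
$J(x,x+A)\ge\nu(A)$ for all $x\in\R^d$ and all Borel sets
$A\subset B_1\setminus\{0\}$, and whose symbol
$$
\varphi(\xi)=\int(1-\cos\langle z,\xi\rangle)\,\nu(\d z)
$$
has sublevel sets $\{\varphi\le M\}$ of finite Lebesgue measure for all $M>0$.
\end{enumerate}
\end{assum}

These conditions follow from \cite[Assumption 2.3]{SW}. Indeed, it is assumed
there that, for each $\lambda>0$, the weight on $\{|x-y|<1\}$ dominates a
function $V_\lambda(x)$ which has positive infimum and equals $\lambda(1+|x|^2)$
outside a ball. This gives (i). It is also assumed there, among other things,
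that $\int e^{-\varphi}\,\d\xi<\infty$. This gives (ii), because
${\bf 1}_{\{\varphi\le M\}}\le e^{M-\varphi}$. Hence the next theorem contains
\cite[Theorem 2.4]{SW}.

\begin{thm}\label{thm:cpt}
If Assumption {\rm\ref{assum}} holds, then $(P_t)_{t\ge0}$ is compact.
\end{thm}

Write $m_k=\int|z|^k\,\nu(\d z)$. Assumption \ref{assum}(ii) forces $\nu\ne0$, so
$0<m_4\le m_2<\infty$ by \eqref{eq:levy}. It also yields
\begin{equation}\label{eq:compare}
\iint (D_zf(x))^2W(x,x+z)\,\d x\,\nu(\d z)\le\E(f,f),\quad f\in\F.
\end{equation}
We need two lemmas. The first is the key to the proof.

\begin{lem}\label{lem:jump}
For all $f\in C_c^\infty(\R^d)$ and $z\in\R^d$,
\begin{equation}\label{eq:jump}
|z|^2\|f\|^2\le4\int_{\R^d}|x|^2(D_zf(x))^2\,\d x.
\end{equation}
\end{lem}

\begin{proof}
A change of variables gives
$\int\langle x,z\rangle f(x+z)^2\,\d x=\int\langle x-z,z\rangle f(x)^2\,\d x$.
By this and the Cauchy--Schwarz inequality,
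\begin{align*}
|z|^2\|f\|^2
&=\int_{\R^d}\langle x,z\rangle\,(f(x)-f(x+z))\,(f(x)+f(x+z))\,\d x\\
&\le|z|\left(\int_{\R^d}|x|^2(D_zf(x))^2\,\d x\right)^{1/2}\cdot2\|f\|.
\end{align*}
If $|z|\|f\|\ne0$, divide by it and square. Otherwise \eqref{eq:jump} is trivial.
\end{proof}

\begin{lem}\label{lem:local}
Under Assumption {\rm\ref{assum}}, every test sequence $\{f_n\}$ tends to $0$ in
$L^2(B_R;\d x)$ for each $R>0$.
\end{lem}

\begin{proof}
Let $\widehat f$ be the unitary Fourier transform of $f$, and let
$K=\sup_n\E(f_n,f_n)$. The Plancherel theorem and \eqref{eq:compare} give
$$
2\int_{\R^d}\varphi|\widehat{f_n}|^2\,\d\xi=\int\|D_zf_n\|^2\,\nu(\d z)\le\frac Kw.
$$
For $M>0$, set
$$
g_n(x)=(2\pi)^{-d/2}\int_{\{\varphi\le M\}}e^{i\langle x,\xi\rangle}\widehat{f_n}(\xi)\,\d\xi.
$$
Then $\|f_n-g_n\|^2=\int_{\{\varphi>M\}}|\widehat{f_n}|^2\,\d\xi\le K/(2wM)$.
Since $\{\varphi\le M\}$ has finite measure and $\widehat{f_n}\to0$ weakly, the
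functions $g_n$ are uniformly bounded and tend to $0$ pointwise. By dominated
convergence, they tend to $0$ in $L^2(B_R;\d x)$. Therefore
$\limsup_n\int_{B_R}f_n^2\,\d x\le K/(2wM)$, and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:cpt}}]
Let $\varepsilon>0$. By Assumption \ref{assum}(i), there is $R>0$ such that
$$
|x|^2\le\varepsilon W(x,x+z)+R^2{\bf 1}_{B_R}(x),\quad x\in\R^d,\ |z|<1.
$$
Insert this in \eqref{eq:jump}. Since
$\int_{B_R}(D_zf)^2\,\d x\le4\int_{B_{R+1}}f^2\,\d x$ for $|z|<1$, we get
$$
|z|^2\|f\|^2\le4\varepsilon\int_{\R^d}(D_zf(x))^2W(x,x+z)\,\d x
+16R^2\int_{B_{R+1}}f^2\,\d x
$$
for such $z$ and all $f\in C_c^\infty(\R^d)$. Now integrate against the finite
measure $|z|^2\,\nu(\d z)$, which is at most $\nu(\d z)$. By \eqref{eq:compare},
\begin{equation}\label{eq:key}
m_4\|f\|^2\le4\varepsilon\,\E(f,f)+16m_2R^2\int_{B_{R+1}}f^2\,\d x.
\end{equation}
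This extends to all $f\in\F$ by density. For a test sequence $\{f_n\}$,
\eqref{eq:key} and Lemma \ref{lem:local} give
$$
m_4\limsup_{n\to\infty}\|f_n\|^2\le4\varepsilon\sup_n\E(f_n,f_n).
$$
As $\varepsilon$ is arbitrary, $\|f_n\|\to0$. Lemma \ref{lem:seq} finishes the
proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and other kernels}\label{sec:proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Take $J(x,\d y)=|x-y|^{-d-\alpha}\,\d y$, which satisfies \eqref{eq:levy}. For
$l\ge1$, let $u(l)=\sup_{B_{l+1}}U_1$. If $|x|\le l$, then
$$
W(x,x+z)\le2u(l){\bf 1}_{\{|z|<1\}}+8c_1(l+|z|)^q.
$$
Substituting $z=lv$ in the contribution of the second term, we obtain
\begin{equation}\label{eq:upper}
\begin{split}
&\int_{\R^d}\left(1\wedge\frac{|z|^2}{l^2}\right)\frac{W(x,x+z)}{|z|^{d+\alpha}}\,\d z\\
&\le\frac{2u(l)}{l^2}\int_{B_1}\frac{|z|^2}{|z|^{d+\alpha}}\,\d z
+8c_1l^{q-\alpha}\int_{\R^d}\frac{(1\wedge|v|^2)(1+|v|)^q}{|v|^{d+\alpha}}\,\d v.
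\end{split}
\end{equation}
Both integrals on the right are finite because $q<\alpha<2$. In particular
\eqref{eq:core} holds, so Section \ref{sec:general} applies.

(i) Since $W(x,y)\ge U_1(x)$ for $|x-y|<1$, Assumption \ref{assum}(i) holds. Let
$\nu(\d z)={\bf 1}_{\{0<|z|<1\}}|z|^{-d-\alpha}\,\d z$. For $\delta\in(0,1)$, the
restriction of $\nu$ to $\{|z|>\delta\}$ has an integrable density, so the
Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\liminf_{|\xi|\to\infty}\varphi(\xi)\ge
\lim_{|\xi|\to\infty}\int_{\{|z|>\delta\}}(1-\cos\langle z,\xi\rangle)\,\nu(\d z)
=\nu(\{|z|>\delta\}).
\end{equation}
Letting $\delta\to0$, we see that $\varphi(\xi)\to\infty$ as $|\xi|\to\infty$.
Thus Assumption \ref{assum}(ii) holds, and Theorem \ref{thm:cpt} gives
compactness.

(ii) Here $u(l)/l^2$ is bounded on $[1,\infty)$. By \eqref{eq:upper}, so is
$\Phi(l)$, and we conclude by Theorem \ref{thm:noncpt}.
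\end{proof}

The same reasoning covers degenerate and singular kernels.

\begin{exam}\label{exam}\rm
Let $\nu$ be a symmetric measure on $B_1\setminus\{0\}$ with $m_2<\infty$, let
$J(x,x+A)=\nu(A)$, and let $W$ be as in \eqref{eq:weight}. The analogue of
\eqref{eq:upper} has right hand side $2m_2u(l)/l^2$, so part (ii) of Theorem
\ref{thm:main} holds for this kernel. Part (i) holds as soon as
$\varphi(\xi)\to\infty$ as $|\xi|\to\infty$. This is so in the following two
cases, which include all the kernels of \cite[Examples 3.1 and 3.2]{SW}.
\begin{itemize}
\item[(a)] The measure $\nu$ is absolutely continuous and has infinite mass.
Then \eqref{eq:RL} applies as it stands.
\item[(b)] We have $\R^d=\R^{d_1}\times\dots\times\R^{d_k}$ and
$\nu=\nu_1+\dots+\nu_k$, where $\nu_i$ is carried by the $i$-th coordinate
subspace and is of type (a) there. Then $\varphi(\xi)=\sum_i\varphi_i(\xi_i)$,
and each $\varphi_i$ is nonnegative and tends to infinity.
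\end{itemize}
\end{exam}

\begin{rem}\rm
For the kernels $J(x,x+A)=\nu(A)$ of Example \ref{exam}, the condition
$\varphi\to\infty$ is also necessary for compactness, whatever the weight;
compare \cite[Appendix E]{AEJM} for bounded domains. Suppose that
$|\xi_n|\to\infty$ and $\varphi(\xi_n)\le M$. With $g$ as in the proof of Theorem
\ref{thm:noncpt}, put $f_n(x)=g(x)\cos\langle x,\xi_n\rangle$. Then
$(D_zf_n)^2\le2(D_zg)^2+4g^2(1-\cos\langle z,\xi_n\rangle)$, whence
$$
\E(f_n,f_n)\le2\E(g,g)+4M\sup_{B_2\times B_2}W.
$$
By the Riemann--Lebesgue lemma, $f_n\to0$ weakly and $\|f_n\|^2\to1/2$. So
$(P_t)_{t\ge0}$ is not compact, by Lemma \ref{lem:seq}.
\end{rem}

\end{document}
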